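\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cQ{\mathcal Q}
\def\Se{\mathfrak{Sets}}
\def\fin{\mathfrak{Fin}}
\def\eps{\varepsilon}

\begin{document}

\title{Crossed simplicial groups and the points of the simplicial topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani described by left-ordered groups the extensions of a flat functor $\Delta\to\Se$ to the cyclic category. We classify the extensions to an arbitrary crossed simplicial group $\Delta G$: they correspond to the groups of automorphisms of the induced point of $\widehat{\Delta G}$ which act simply transitively on the realization of $G$. For planar $G$ this gives an explicit answer in terms of left-ordered groups, and for every $G$ we determine the countable intervals for which an extension exists. For the symmetric groups, the real interval has a single extension up to isomorphism, with no continuity assumed, whereas every torsion-free cyclic structure on the rational interval extends in continuum many ways.
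\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The circle acts on the geometric realization of a cyclic set because the standard simplices define a functor not only on $\Delta$ but on the cyclic category $\Lambda$. From the viewpoint of topos theory the standard simplices form just one point of the topos $\hat\Delta$ of simplicial sets. There is a point $p_I$, that is a flat functor $F_I:\Delta\to\Se$, for every totally ordered set $I$ with distinct end points. In \cite{CC} Connes and Consani determined the extensions of $F_I$ to $\Lambda$. Their main theorem identifies these \emph{cyclic structures} with the ways of presenting $I$ as a generating interval $[1,z]$ in a left-ordered group, with $z$ central.

The category $\Lambda$ is the first of the crossed simplicial groups $\Delta G$ of Fiedorowicz--Loday \cite{FL} and Krasauskas \cite{Kr}. Others are built from the dihedral, quaternionic, symmetric, hyperoctahedral and braid groups. The argument of \cite{CC} constructs an integral $2$-cocycle from triangulations of the square and the cube of the simplicial circle, and so it is specific to $\Lambda$. The purpose of this paper is to classify the extensions of $F_I$ to any $\Delta G$. We call them \emph{$G$-structures}.

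Two objects enter in the answer, and neither depends on a choice of extension. The first is the realization $|G|_p=p^*G$ of the simplicial set $G$ at $p=p_I$. An element $\omega\in|G|_p$ determines an interval $I_\omega$, obtained by cutting $I$ at finitely many points and then permuting and reversing the pieces. The second is the automorphism group $A_G(I)$ of the image of $p$ in the topos $\widehat{\Delta G}$. It acts on $|G|_p$, and its elements are the pairs formed by an $\omega$ and an isomorphism $I\to I_\omega$. Our main result (Theorem \ref{main}) is the following.

\begin{thmintro}
For every crossed simplicial group $\Delta G$ and every point $p=p_I$ of $\hat\Delta$, the $G$-structures on $p$ are in canonical bijection with the subgroups of $A_G(I)$ which act simply transitively on $|G|_p$.
\end{thmintro}

We prove it with $\Delta$ replaced by any small category. For $\Lambda$, the set $|G|_p$ is the circle obtained by closing up $I$, the group $A_G(I)$ is the automorphism group of this circle, and one recovers \cite[Theorem 5.1]{CC}. Theorem \ref{planar} gives an equally explicit answer for all the planar crossed simplicial groups of \cite{DK}. For instance, in the paracyclic case $z$ need only normalize the positive cone. Corollary \ref{exist} decides, for every $G$, which countable intervals carry a $G$-structure. In particular the necessary condition of homogeneity in \cite[Corollary 5.2]{CC} is sufficient for countable intervals. We do not have such an order-theoretic test for uncountable ones.

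The last section concerns the symmetric groups, where ordered groups no longer suffice. One could expect a symmetric structure to be a cyclic structure whose group is commutative. This is the right answer for extensions to finite sets (Proposition \ref{finite}), but not for $\Delta S$. By Theorem \ref{flex}, each cyclic structure on $\Q\cap[0,1]$ with torsion-free group has $2^{\aleph_0}$ symmetric extensions, and there is a cyclic structure on a discrete interval with none. The real interval, on the other hand, is rigid (Theorem \ref{rigid}): for each of the seven fundamental crossed simplicial groups, every structure on the standard simplices, continuous or not, is isomorphic to the affine one.

Several ideas have earlier sources. The action of the automorphisms of an interval or a circle on geometric realizations is due to Besser, Drinfeld and Grayson (see \cite{Dr}). Lemma \ref{shear} is a form of the untwisting of an induced object in \cite{FL} and \cite[\S 7.1]{Lo}, which is also used in \cite{CC}. The theorem is analogous to the description of skew braces by regular subgroups of a holomorph \cite{GV}. Twisted actions of a group with parity come from \cite{DK}, and a paracyclic operator like \eqref{tau} appears on nerves of groupoids in \cite{CMS}. The construction of \S\ref{secflex} is in the spirit of the regular actions on countable homogeneous structures studied in \cite{Ca}.

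\section{The crossed simplicial groups. The $G$-structures}

This section fixes the notation and states the known facts that we use.

\subsection{The crossed simplicial groups}

A \emph{crossed group} over a small category $\cC$ is an inclusion $j:\cC\subset\cD$ of categories with the same objects, together with subgroups $G_c\subset\Aut_\cD(c)$, such that each $f:c\to d$ in $\cD$ factors uniquely as
\[
f=\varphi\circ\kappa(f),\qquad \varphi\in\cC(c,d),\quad \kappa(f)\in G_c .
\]
The rule $g\cdot\varphi=\kappa(g\varphi)$ makes $G$ a presheaf on $\cC$. For $\cC=\Delta$ one writes $\cD=\Delta G$ and speaks of a crossed simplicial group.

In the \emph{Weyl} crossed simplicial group $\Delta W$, a morphism $[n]\to[m]$ is a list $(w_0,\dots,w_m)$ of possibly empty words in the letters $x_i,\bar x_i$, in which each index $0\le i\le n$ occurs exactly once. Composition is substitution, with the rules $\overline{vw}=\bar w\bar v$ and $\bar{\bar x}=x$. The lists without bars form the symmetric category $\Delta S$. Among them, $\Delta$ is defined by $w_0\cdots w_m=x_0\cdots x_n$, and $\Lambda$ by the same equality up to cyclic permutation. Adjoining the reversals $(\bar x_n,\dots,\bar x_0)$ to $\Delta$, $\Lambda$, $\Delta S$ gives the reflexive, dihedral and reflexosymmetric categories. These six and $\Delta W$ are the \emph{fundamental} crossed simplicial groups.

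For every $\Delta G$ there is a canonical functor $\Delta G\to\Delta W$ which is the identity on $\Delta$. Its image, the \emph{type} of $G$, is one of the seven fundamental ones (\cite{FL,Kr}; see \cite[\S I.2]{DK}).

\subsection{The $G$-structures on a point}

A point $p$ of the presheaf topos $\hat\cC$ is a functor $F:\cC\to\Se$ which is flat, meaning that $p^*=-\otimes_\cC F$ preserves finite limits. Such a functor is connected, because $p^*$ preserves the terminal object.

An \emph{interval} is a totally ordered set $I$ with a least element $b$ and a greatest element $t>b$. The category of points of $\hat\Delta$ is equivalent to the category of intervals \cite[VIII.8]{MM}, the point $p_I$ being given by
\[
F_I(n)=\{\,b=\beta_0\le\beta_1\le\dots\le\beta_{n+1}=t\,\}.
\]
We write $\tilde I$ for the lexicographic product $\Z\times I$ with the identifications $(k,t)=(k+1,b)$. It has the automorphism $\theta(k,u)=(k+1,u)$.

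\begin{defn}
A \emph{$G$-structure} on $p$ is a functor $\tilde F:\cD\to\Se$ with $\tilde F\circ j=F$.
\end{defn}

\begin{example}\label{standard}
Let $I=[0,z]$ in a totally ordered abelian group. In the coordinates $a_i=\beta_{i+1}-\beta_i$, the set $F_I(n)$ consists of the families $a_i\ge0$ with sum $z$. Summation over fibers extends $F_I$ to the category $\fin$ of all maps $[n]\to[m]$. Through $\Delta G\to\Delta W\to\fin$ one gets a $G$-structure for every $G$, which we call \emph{standard}.
\end{example}

\section{The induced point and its automorphisms}

We now introduce the group in which the classification takes place, and compute it for $\cC=\Delta$.

\subsection{The induced functor}

Let $E=j_!F$ be the left Kan extension of $F$ to $\cD$. Thus $E(d)=\cD(-,d)\otimes_\cC F$ consists of the classes $[f,u]$, with $f\in\cD(c,d)$ and $u\in F(c)$, subject to $[f\varphi,u]=[f,\varphi u]$ for $\varphi$ in $\cC$. It is the flat functor of the image of $p$ in $\hat\cD$. Set
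\[
A=\Aut(E),\qquad \Omega=|G|_p=G\otimes_\cC F .
\]
Since $F$ is connected, the class $o=[1,u]\in\Omega$ does not depend on $u$.

By unique factorization, $\kappa$ identifies $\varinjlim_{d\in\cC}\cD(-,d)$ with $G$. Hence $\Omega=\varinjlim_\cC E$. In other words the connected components of $E\circ j$ are the fibers $E_\omega$, $\omega\in\Omega$, of the map $[f,u]\mapsto[\kappa(f),u]$. The presheaf $\cC(-,d)$ is the fiber of $\kappa:\cD(-,d)\to G$ over the unit and $p^*$ is left exact, so $u\mapsto[1,u]$ identifies $F$ with $E_o$.

The group $A$ permutes the components and so acts on $\Omega$. By adjunction, an endomorphism of $E$ is the same as a natural transformation $F\to E\circ j$. In particular the stabilizer of $o$ in $A$ is $\Aut(p)=\Aut(F)$.

If $G'\subset G$ is a crossed subgroup, then $E'\subset E$, and $E$ is induced from $E'$. Every automorphism of $E'$ therefore extends uniquely to $E$, and we regard $A'$ as a subgroup of $A$.

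\subsection{The rearrangements of an interval}

Let $\cC=\Delta$ and $p=p_I$, and write $A=A_G(I)$. For $\omega=[g,\beta]\in\Omega$, substitute the piece $[\beta_i,\beta_{i+1}]$ for $x_i$ in the image of $g$ in $\Delta W$, a bar reversing the order. Gluing the pieces end to end gives an interval $I_\omega$.

\begin{prop}\label{pairs}
There are canonical isomorphisms $E_\omega\simeq F_{I_\omega}$. The map $\gamma\mapsto(\gamma o,\gamma|_{E_o})$ is a bijection from $A_G(I)$ to the set of pairs $(\omega,\phi)$, where $\omega\in\Omega$ and $\phi:I\to I_\omega$ is an isomorphism.
\end{prop}

\begin{proof}
The functor $F_I$ is the directed union of the $F_U$, for $U\subset I$ finite and containing $b,t$. If $U$ has $n+2$ points then $F_U=\Delta([n],-)$. So $E$ is the directed colimit of the functors
\begin{equation}\label{sum}
j_!F_U=\Delta G([n],-)=\coprod_{g\in G_n}\Delta([n],-)\circ g .
\end{equation}
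An element $\omega$ is represented, for large $U$, by compatible elements $g_U$, and $E_\omega$ is the colimit of the corresponding summands.

The functor $\Delta G\to\Delta W$ maps each summand of \eqref{sum} isomorphically to a summand. For the first assertion we may therefore take $G=W$. An element of $E(m)$ is then a list of $m+1$ words whose letters are the pieces of a subdivision of $I$, taken up to further subdivision. Its component is the concatenation of these words. Thus $E_\omega(m)$ is the set of ways to cut $I_\omega$ into $m+1$ consecutive parts, which is $F_{I_\omega}(m)$.

For any $G$, the canonical map $j_!E_\omega\to E$ is the colimit of the isomorphisms $f\mapsto fg_U$, so it is an isomorphism. Hence each isomorphism $F\to E_\omega$ extends uniquely to an automorphism of $E$. Conversely, $\gamma\in A$ maps $E_o$ isomorphically onto $E_{\gamma o}$.
\end{proof}

\begin{example}\label{piecewise}
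Let $G=S$ and $X=[b,t)$. Then $\Omega$ is the set of total orders on $X$ obtained by permuting finitely many segments $[x,y)$ which partition $X$. Call a bijection of $X$ \emph{piecewise increasing} if it maps each segment of some such partition increasingly onto a segment. These bijections act on $E$ letter by letter, and by Proposition \ref{pairs} they form the whole group $A_S(I)$. The subgroup $A_\Lambda(I)$ consists of those preserving the circular order of $X$. In the same way $A_W([0,1])$ is the group of piecewise monotone, piecewise continuous bijections, taken modulo finite sets.
\end{example}

\subsection{The $G$-structure associated to a regular subgroup}

We return to a general $\cC$. A subgroup $\Gamma\subset A$ is called \emph{regular} if it acts simply transitively on $\Omega$. In that case
\begin{equation}\label{complement}
A=\Gamma\cdot\Aut(p),\qquad \Gamma\cap\Aut(p)=1 .
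\end{equation}
Each orbit of $\Gamma$ in $E(d)$ then meets $E_o(d)=F(d)$ exactly once. So the functor $E/\Gamma$ on $\cD$ restricts to $F$, and it is a $G$-structure on $p$.

\section{Classification of the $G$-structures}

Here we show that every $G$-structure arises in this way, and we make the result explicit in the planar case.

\subsection{The main theorem and its first consequences}

For a $G$-structure $\tilde F$, let $\eps:E\to\tilde F$ be the counit, $\eps[f,u]=fu$.

\begin{thm}\label{main}
Let $G$ be a crossed group over a small category $\cC$ and let $p$ be a point of $\hat\cC$.
\begin{enumerate}
\item[(i)] The map $\Gamma\mapsto E/\Gamma$ is a bijection from the regular subgroups of $A$ to the $G$-structures on $p$. Its inverse is $\tilde F\mapsto\{\gamma\in A\mid\eps\gamma=\eps\}$.
\item[(ii)] Two $G$-structures are isomorphic if and only if their groups are conjugate in $A$.
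\item[(iii)] Restriction to a crossed subgroup $G'$ replaces $\Gamma$ by $\Gamma\cap A'$.
\end{enumerate}
\end{thm}

We postpone the proof to \S\ref{secproof} and first draw two consequences. The first extends \cite[Theorem 4.4]{CC}.

\begin{cor}
A $G$-structure $\tilde F$ makes $|G|_p$ a group. For every presheaf $Y$ on $\cD$, this group acts naturally on the realization $p^*j^*Y$, with quotient $Y\otimes_\cD\tilde F$.
\end{cor}

\begin{proof}
Identify $\Gamma$ with $|G|_p$ by $\gamma\mapsto\gamma o$. One has $p^*j^*Y=Y\otimes_\cD E$, and the tensor product commutes with the quotient by $\Gamma$.
\end{proof}

\begin{cor}\label{exist}
Let $\Delta G$ be a crossed simplicial group and $I$ an interval.
\begin{enumerate}
\item[(i)] If $I$ is finite, $p_I$ has exactly one $G$-structure.
\item[(ii)] If $G$ has trivial type, $p_I$ has a $G$-structure. If $G$ has reflexive type, $p_I$ has one if and only if $I\simeq I^{\rm op}$.
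\item[(iii)] If $G$ has one of the five other types and $I$ is countable, the following are equivalent: {\rm(a)} $p_I$ has a $G$-structure; {\rm(b)} the automorphism group of the ordered set $\tilde I$ is transitive; {\rm(c)} $I$ is isomorphic to an interval of a totally ordered abelian group.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For each $\omega$ there is a unique isomorphism $I\to I_\omega$, so $A$ itself is regular.

For (ii) and (iii), note that a $G$-structure forces $A$ to be transitive, so that $I_\omega\simeq I$ for all $\omega$.

(ii) In the trivial type, compose $F_I$ with $\Delta G\to\Delta$. In the reflexive type some $I_\omega$ is $I^{\rm op}$. Conversely, let $r$ be a decreasing bijection of $I$. The map equal to $r$ on $\{x\le rx\}$ and to $r^{-1}$ elsewhere is a decreasing involution. Such an involution is the same as a reflexive structure, and we pull it back to $\Delta G$.

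(iii) The type contains $\Lambda$. For $x\in\tilde I$, the interval $[x,\theta x]$ is a cyclic rearrangement of $I$, hence one of the $I_\omega$. Under (a) it is isomorphic to $I$, and the periodic extension of an isomorphism is an automorphism of $\tilde I$ sending $(0,b)$ to $x$. This gives (b). By Morel's theorem \cite{Mo}, a countable total order with transitive automorphism group is isomorphic to $\Z^{(\alpha)}$ or to the lexicographic product $\Q\times\Z^{(\alpha)}$. Here $\Z^{(\alpha)}$ is the group of finitely supported functions on a countable ordinal $\alpha$, ordered by last difference. So (b) implies (c). Example \ref{standard} shows that (c) implies (a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}

Fix a $G$-structure $\tilde F$.

\begin{lem}\label{shear}
The counit $\eps$ maps each component $E_\omega$ isomorphically onto $F$.
\end{lem}

\begin{proof}
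Consider the following maps between $E(d)$ and $(\cC(-,d)\times G)\otimes_\cC F$:
\[
\Psi[\varphi g,u]=[(\varphi,g^{-1}),gu],\qquad \Phi[(\varphi,g),u]=[\varphi g^{-1},gu].
\]
To see that they are well defined, take $\psi$ in $\cC$ and factor $g\psi=\psi'g'$, so that $g^{-1}\psi'=\psi g'^{-1}$. The representatives $(\varphi\psi'g',u)$ and $(\varphi g,\psi u)$ have the same image under $\Psi$, since
\[
[(\varphi\psi',g'^{-1}),g'u]=[(\varphi,g^{-1})\cdot\psi',g'u]=[(\varphi,g^{-1}),g\psi u].
\]
The representatives $((\varphi\psi,g'),u)$ and $((\varphi,g),\psi u)$ have the same image under $\Phi$, since
\[
[\varphi\psi g'^{-1},g'u]=[\varphi g^{-1}\psi',g'u]=[\varphi g^{-1},g\psi u].
\]
The two maps are mutually inverse and natural for $d\in\cC$. As $p^*$ preserves products, $\Psi$ is an isomorphism $E\circ j\to F\times\Omega$, with $\Omega$ constant. Its first coordinate is $\eps$. The components of $F\times\Omega$ are the copies of $F$, and the lemma follows.
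\end{proof}

Let $\Gamma$ be the monoid of endomorphisms $\gamma$ of $E$ with $\eps\gamma=\eps$. By adjunction its elements are the sections $F\to E\circ j$ of $\eps$. A section takes values in one component, and by the lemma each component receives exactly one section. So for each $\omega$ there is a unique $\gamma_\omega\in\Gamma$ with $\gamma_\omega o=\omega$.

Let $\omega=[g,u]$. The element of $E_\omega$ above $gu$ is $[g,u]$, so $\gamma_\omega[1,gu]=[g,u]$. Applying $g^{-1}$ gives $\gamma_\omega[g^{-1},gu]=[1,u]$. With $\omega'=[g^{-1},gu]$, the product $\gamma_\omega\gamma_{\omega'}$ thus fixes $o$ and is the identity. Every element of $\Gamma$ has a right inverse, so $\Gamma$ is a group, and it is a regular subgroup of $A$.

The counit induces a natural transformation $E/\Gamma\to\tilde F$ which is the identity on $F$. So $\tilde F$ is the structure associated to $\Gamma$. If $\tilde F$ is also associated to a regular subgroup $\Gamma_1$, then $\eps$ is the quotient map by $\Gamma_1$. Hence $\Gamma_1\subset\Gamma$, and regularity gives equality. This proves (i).

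The bijection commutes with transport of structure by $\Aut(p)$. By \eqref{complement}, regular subgroups conjugate in $A$ are conjugate under $\Aut(p)$, whence (ii). Finally the equation $\eps\gamma=\eps$ can be tested on $F\subset E'$, whence (iii). \qed

\subsection{Relation with left-ordered groups}

The paracyclic category $\Lambda_\infty$ has as morphisms $[n]\to[m]$ the non-decreasing maps $f:\Z\to\Z$ with $f(x+n+1)=f(x)+m+1$. The automorphisms of $[n]$ are the powers of $\tau(x)=x-1$. The formula $\check f(x)=m-f(n-x)$ defines an involution of $\Lambda_\infty$ which preserves $\Delta$ and inverts $\tau$.

Let $H$ be a group with a parity $H\to\Z/2$. Let $\zeta\in H$ be an even element which commutes with the even elements and is inverted by conjugation by the odd ones. We define $\Lambda_H$ by adjoining to $\Lambda_\infty$ a copy of $H$ at each object, with the relations
\[
hf=fh\quad(h\text{ even}),\qquad hf=\check fh\quad(h\text{ odd}),\qquad \zeta=\tau^{n+1}\ \text{ on }[n].
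\]
It is a crossed simplicial group with $G_n=(\langle\tau\rangle\rtimes H)/\langle\zeta^{-1}\tau^{n+1}\rangle$. When $\zeta$ generates the even part of $H$ one obtains the planar crossed simplicial groups of \cite{DK}. For example $H=1$ gives $\Lambda$, $H=\langle\zeta\rangle=\Z$ gives $\Lambda_\infty$, and $H=\Z/2$, $\Z/4$ with an odd generator give the dihedral and quaternionic categories.

\begin{thm}\label{planar}
The extensions of $F_I$ to $\Lambda_H$ correspond bijectively to the following data, where $z=(1,b)\in\tilde I$.
\begin{enumerate}
\item[(a)] A group law on $L=\tilde I$, with unit $(0,b)$, for which the order is left invariant and $xz=\theta(x)$ for all $x$.
\item[(b)] An action $\alpha$ of $H$ on $L$ fixing $z$ and preserving $P=\{x\ge1\}$, in which even elements act by automorphisms, odd elements act by anti-automorphisms, and $\alpha_\zeta(x)=z^{-1}xz$.
\end{enumerate}
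\end{thm}

\begin{proof}
We begin with $\Lambda_\infty$. Put $f^t(y)=\min\{x\mid f(x)\ge y\}$. Then
\[
E(n)=\{\beta:\Z\to\tilde I\ \text{non-decreasing}\mid\beta_{i+n+1}=\theta\beta_i\},\qquad f\beta=\beta\circ f^t,
\]
with $F_I$ embedded by the condition $\beta_0=(0,b)$. Indeed, if $I$ has $k+2$ points then $\tilde I=\Z$, and $f\mapsto f^t$ identifies $\Lambda_\infty([k],-)$ with the displayed functor. The general case follows by directed union. Since $[0]$ is terminal in $\Delta$, one has $\Omega=E(0)=\tilde I$.

The coordinates $\beta\mapsto\beta_i$ are induced by morphisms $[n]\to[0]$. So an automorphism of $E$ acts coordinatewise by a bijection of $\tilde I$. This bijection commutes with $\theta$. It also preserves, as does its inverse, the relation $x\le y\le\theta x$ which defines $E(1)$, and the transitive closure of this relation is the order. Hence $A$ is the group of order automorphisms of $\tilde I$ commuting with $\theta$. Its regular subgroups are the groups of left translations of the laws (a).

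In the coordinates $g_i=\beta_i^{-1}\beta_{i+1}$, the functor $\tilde F_L=E/L$ is given by
\begin{equation}\label{tau}
\tilde F_L(n)=\{(g_i)\in P^{n+1}\mid g_0\cdots g_n=z\},\qquad \tau(g)=(g_1,\dots,g_n,z^{-1}g_0z),
\end{equation}
and $\Delta$ acts by inserting units and multiplying neighbors. An isomorphism $\tilde F_L\to\tilde F_{L'}$ induces an isomorphism $E\to E'$ compatible with the counits, and this conjugates $L$ to $L'$ by Theorem \ref{main}. It therefore acts coordinatewise by a unique isomorphism $(L,P,z)\to(L',P',z')$.

The triples which occur are exactly the left-ordered groups in which $zPz^{-1}=P$ and each element lies between two powers of $z>1$. The identification with $\tilde I$, for $I=[1,z]$, is $(k,u)\mapsto uz^k$. These conditions pass to $(L^{\rm op},P,z)$. By \eqref{tau}, reversing the list $(g_i)$ identifies the functor $f\mapsto\tilde F_L(\check f)$ with $\tilde F_{L^{\rm op}}$.

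Consequently, in an extension of $\tilde F_L$ to $\Lambda_H$, an even $h$ acts by $(g_i)\mapsto(\alpha_hg_i)$ and an odd $h$ by $(g_i)\mapsto(\alpha_hg_{n-i})$. Here $\alpha_h$ is a unique automorphism, respectively anti-automorphism, of $(L,P,z)$, and any such map satisfies the required commutation with $\Lambda_\infty$. Since $[1,z]$ generates $L$, the remaining relations say precisely that $\alpha$ is an action and that $\alpha_\zeta(x)=z^{-1}xz$.
\end{proof}

For $H=1$, condition (b) says that $z$ is central, and this is \cite[Theorem 5.1]{CC}. The regular subgroup of $A_\Lambda(I)$ is then $C=L/z^\Z$, acting by left translations on $[b,t)=L/z^\Z$, because these are transitive and preserve the coordinates $g_i$. A dihedral structure adds an involutive anti-automorphism of $(L,P,z)$. More generally $z$ is central whenever $\zeta$ has finite order, since an increasing bijection of finite order is the identity. Thus every quaternionic structure comes from a dihedral one. On the other hand, the lexicographically ordered group $\Z[1/2]\rtimes z^\Z$, with $z$ acting by doubling, gives a paracyclic structure which is not cyclic.

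\section{The symmetric structures}

In this section we compare symmetric structures, that is $S$-structures, with cyclic ones. By Theorem \ref{main}, the symmetric extensions of a cyclic structure with group $C$ are the regular subgroups $\Gamma\subset A_S(I)$ which contain $C$. For such a subgroup, $C$ is the set of elements of $\Gamma$ preserving the circular order of $X=[b,t)$.

\subsection{Rigid and flexible points}

\begin{thm}\label{rigid}
Let $G$ be one of the seven fundamental crossed simplicial groups. Every $G$-structure on the real interval $[0,1]$ is isomorphic to the standard one.
\end{thm}

\begin{thm}\label{flex}
\begin{enumerate}
\item[(i)] The standard cyclic structure on $\Q\cap[0,1]$ has exactly one symmetric extension.
\item[(ii)] A cyclic structure on $\Q\cap[0,1]$ whose group $C$ is torsion-free has exactly $2^{\aleph_0}$ symmetric extensions. For $2^{\aleph_0}$ of them, $\Gamma$ is the free product of $C$ with a nontrivial free group.
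\item[(iii)] There is a cyclic structure on a countable interval which has no symmetric extension.
\end{enumerate}
\end{thm}

Part (ii) applies to $L=\Z+\Z\sqrt2$ with $z=1$. It also applies to the lexicographic product $L=z^\Z\times C$, for any countable densely left-ordered group $C\neq 1$. Before turning to the proofs we note a topological consequence of the first theorem.

\begin{cor}
If all the groups $G_n$ are finite, every extension to $\Delta G$ of the cosimplicial space of standard simplices, by continuous maps, is isomorphic to the standard one.
\end{cor}

\begin{proof}
Let $k$ lie in the kernel of $G_n\to W_n$. For a face map $\delta$ one has $k\delta=\delta k'$, with $k'$ in the kernel in degree $n-1$. By induction $k$ fixes the boundary of the simplex, so it extends by the identity to a periodic homeomorphism of $\R^n$. By Newman's theorem \cite{Ne}, a periodic homeomorphism of a connected manifold which fixes a nonempty open set pointwise is the identity. So the structure factors through the type of $G$, and Theorem \ref{rigid} applies.
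\end{proof}

\subsection{Proof of Theorem \ref{rigid} and of Theorem \ref{flex}(i)}

Let $K=\Q$ or $\R$, and $I=K\cap[0,1]$, so that $X=K/\Z$. The counit of the standard structure replaces each word by its length. Its group is therefore the group of interval exchanges for $G=S$, and of interval exchanges with flips for $G=W$.

Let $\Gamma\subset A_S(I)$ be a regular subgroup containing the rotations $r_a(x)=x+a$. Let $R_N$ be the group of interval exchanges whose translations lie in $\frac1N\Z$. We view its elements as step functions from $K\cap[0,1/N)$ to the symmetric group of $\frac1N\Z/\Z$. Let $R_N^+$ be the subgroup of functions whose values are even permutations.

\begin{lem}\label{even}
One has $R_N^+\subset\Gamma$ for all $N$.
\end{lem}

\begin{proof}
Fix $n$, put $r=r_{1/n}$, and let $\mu$ be the involution $x+i/n\mapsto x-i/n$, where $0\le x<1/n$. It satisfies $\mu r^{-1}\mu=r$. By \eqref{complement} there is $h\in\Aut(I)$ with $\gamma=\mu h\in\Gamma$. The element $\gamma^{-1}r^{-1}\gamma=h^{-1}rh$ of $\Gamma$ preserves the circular order, so it is a rotation. It has order $n$ and sends $0$ to the next point of its orbit, so it equals $r$. Thus $h$ commutes with $r$ and fixes each $i/n$, and hence it commutes with $\mu$. Then $h^2=\gamma^2\in\Gamma\cap\Aut(I)=1$. As $h$ is increasing, $h=1$ and $\mu\in\Gamma$.

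For $0<\delta\le1/n$, the element $r_\delta\mu r_\delta^{-1}\mu$ is the translation by $2/n$ on $[0,\delta)+\frac1n\Z$ and the identity elsewhere. Conjugating by a rotation, we obtain such an element $\rho_{n,J}\in\Gamma$ with $[0,\delta)$ replaced by any half-open arc $J$ of length at most $1/n$.

Choose distinct odd primes $\ell,\ell'$ not dividing $N$, and let $J$ have length at most $1/(2N\ell\ell')$. The elements $\rho_{\ell,J}$, $\rho_{\ell',J}$, $\rho_{2N,J}$ permute by translations the disjoint arcs $J+q$, for $q\in\frac1{2N\ell\ell'}\Z/\Z$. As permutations of the indices $q$, they are supported on the subgroups of orders $\ell,\ell',2N$, and any two of these meet only in $0$. So the commutator of the first two is a $3$-cycle $(0,u,v)$ with $u,v\notin\frac1{2N}\Z/\Z$. Its conjugates by powers of the third are the cycles $(k/N,u,v)$. These generate the alternating group on $\frac1N\Z/\Z\cup\{u,v\}$. Hence $\Gamma$ contains all even permutations of the arcs $J+k/N$, and as $J$ varies these generate $R_N^+$.
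\end{proof}

A rational interval exchange permutes the cells $[i/N,(i+1)/N)$ for some $N$, and so it lies in $R_{2N}^+$. For $K=\Q$ the group $\Gamma$ thus contains the standard regular subgroup, and equals it. This proves Theorem \ref{flex}(i).

\begin{lem}\label{iet}
For $K=\R$, the group $\Gamma$ is the group of interval exchanges.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$ and $q\in\Q\setminus\{0\}$. The function $d(x)=\gamma(x+q)-\gamma(x)$ is continuous on the set of $x\in(0,1)$ such that $x$ and $x+q$ are interior to pieces of $\gamma$. We claim that it is locally constant.

If not, this set contains an interval $[x_0,x_1]$ of length less than $|q|$ such that $d_0=d(x_0)$ and $d_1=d(x_1)$ are distinct rational numbers. Put $J=[x_0,x_1)$, $\gamma J=[a_0,a_1)$ and $\gamma(J+q)=[a_0',a_1')$. After exchanging the roles of $J$ and $J+q$ if necessary, $0<a_0<a_1\le a_0'<a_1'$. Let $\sigma$ exchange $J$ and $J+q$ by translations. Let $\eta$ be the interval exchange which translates
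\[
[a_0,a_1)\ \text{ by }d_1,\qquad [a_1,a_0')\ \text{ by }d_1-d_0,\qquad [a_0',a_1')\ \text{ by }-d_0,
\]
and fixes the other points. Then $h=\eta\gamma\sigma\gamma^{-1}$ is an increasing bijection supported in $[a_0,a_1')$, and $h(a_1)=a_1+d_1-d_0\ne a_1$.

Take disjoint open intervals $V,V'\subset(0,a_0)$. Choose $N$ such that $\sigma,\eta\in R_N$ and such that each of $\gamma^{-1}V$ and $V'$ contains two cells $[i/N,(i+1)/N)$. By transposing two such cells above the points where the parity is odd, we obtain $\sigma',\eta'\in R_N$ of square $1$, supported in $\gamma^{-1}V$ and $V'$ respectively, with $\sigma\sigma',\eta\eta'\in R_N^+$. By Lemma \ref{even}, $\Gamma$ contains
\[
\eta\eta'\,\gamma\sigma\sigma'\gamma^{-1}=h\cdot\eta'\cdot\gamma\sigma'\gamma^{-1}.
\]
The three factors on the right have disjoint supports, so the square of this element is $h^2$. Thus $1\ne h^2\in\Gamma\cap\Aut(I)$, a contradiction. The claim is proved.

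It follows that $|\gamma J|=|\gamma(J+q)|$ whenever the closed intervals $J$ and $J+q$ are interior to pieces. By continuity this also holds for real $q$. So $|\gamma J|$ is an increasing additive function of $|J|$, and $\gamma$ is affine with the same slope on all its pieces. This slope is $1$, since $\gamma$ is bijective. So $\Gamma$ is contained in the standard regular subgroup, and equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
There is nothing to prove for $\Delta$. A reflexive structure is a decreasing involution of $[0,1]$, and these are all conjugate under $\Aut([0,1])$.

In the other five cases we first restrict to $\Lambda$. The group $L$ of Theorem \ref{planar} acts freely on $\tilde I\simeq\R$. By H\"older's theorem (see \cite{Gh}), a group acting freely on $\R$ by increasing homeomorphisms, ordered by means of an orbit, is isomorphic to an ordered subgroup of $\R$. Our $L$ is dense and Dedekind complete, so $(L,z)\simeq(\R,1)$. After transport by an automorphism of $[0,1]$, the cyclic restriction is therefore standard.

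A dihedral extension is then standard by Theorem \ref{planar}, as the ordered group $\R$ has no nontrivial automorphism fixing $1$. A symmetric extension is standard by Lemma \ref{iet}. The reflexosymmetric category is generated by these two subcategories.

Finally let $\Gamma\subset A_W(I)$ be the group of a Weyl extension. Its piecewise increasing elements are exactly the interval exchanges. Let $\gamma\in\Gamma$, and let $\sigma$ exchange by translations two disjoint intervals $J,J'$ of equal length, each inside a piece of $\gamma$. If $\gamma$ has the same orientation on both, then $\gamma\sigma\gamma^{-1}$ is piecewise increasing, so $|\gamma J|=|\gamma J'|$. Hence every $\gamma\in\Gamma$ has a single slope $\lambda_+$ on its increasing pieces and a single slope $-\lambda_-$ on its decreasing pieces. If both kinds occur, take $J,J'$ of opposite orientations. Then $\gamma\sigma\gamma^{-1}\in\Gamma$ has the slopes $-\lambda_+/\lambda_-$ and $-\lambda_-/\lambda_+$, which must agree. So all slopes of $\gamma$ have the same absolute value, necessarily $1$. Thus $\Gamma$ is contained in the standard regular subgroup, and equals it.
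\end{proof}

\subsection{Proof of Theorem \ref{flex}(ii)}\label{secflex}

We identify $X$ with $C$. Let $\xi_0$ be its circular order. Let $\cQ$ be the countable set of circular orders obtained by cutting $\xi_0$ into finitely many half-open arcs and rearranging them. An element of $\Omega$ is an element of $\cQ$ together with a first point, so $\Omega=\cQ\times X$ equivariantly. It is therefore enough to construct subgroups $\Gamma\subset A_S(I)$ which are transitive on $\cQ$ and in which $\xi_0$ has stabilizer $C$.

For $\xi,\eta\in\cQ$, let $D(\xi,\eta)$ be the finite set of points $x$ where their left germs differ. This means that there is no $y\neq x$ for which they define the same ordered arc $[y,x)$. A cut at a point outside $D(\xi,\eta)$ can be erased. So $\eta$ is a rearrangement of the arcs into which a finite set $U$ cuts $\xi$ if and only if $D(\xi,\eta)\subset U$. Put
\[
\supp\xi=D(\xi_0,\xi),\qquad \cQ_U=\{\xi\in\cQ\mid\supp\xi\subset U\}.
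\]
The set $\cQ_U$ is finite. If $\eta\in\cQ_U$, it is also the set of $\xi$ with $D(\eta,\xi)\subset U$. Two arcs have only one circular arrangement, so $\supp\xi$ has at least three points when $\xi\ne\xi_0$. For $c\in C$ one has $\supp c\xi=c\supp\xi$. The stabilizer of a nonempty finite subset of $C$ is a finite subgroup, hence trivial. So $C$ acts freely on $\cQ\setminus\{\xi_0\}$.

\begin{lem}\label{fresh}
Let $V\subset X$ and $\cB\subset C\backslash\cQ$ be finite. For all but finitely many $y\in X$, the elements of $\cQ_{V\cup\{y\}}\setminus\cQ_V$ lie in pairwise distinct $C$-orbits, none of which belongs to $\cB$.
\end{lem}

\begin{proof}
Choose representatives of the orbits in $\cB$, and let $Z$ be the union of $V$ and their supports. Take $y\notin ZZ^{-1}Z$. If $\xi\in\cQ_{V\cup\{y\}}\setminus\cQ_V$, its support contains $y$ and at least two points of $V$. Suppose that $\supp c\xi\subset Z\cup\{y\}$. Then $cv\in Z$ for some $v\in V$, so $c\in ZZ^{-1}$ and $cy\notin Z$. Hence $cy=y$ and $c=1$. Both assertions follow, since $y\notin Z$.
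\end{proof}

A \emph{partial generator} consists of an element $\eta\in\cQ$ and an isomorphism of finite circularly ordered sets $f:(U,\xi_0)\to(V,\eta)$, where $U,V\subset X$ and $\supp\eta\subset V$. It matches the arcs of $\xi_0$ cut at $U$ with the arcs of $\eta$ cut at $V$. It thus induces a bijection $f_*:\cQ_U\to\cQ_V$ with $f_*\xi_0=\eta$. An extension of $f$, with the same $\eta$, induces an extension of $f_*$.

To a finite family of partial generators $f_i$ we attach a graph with vertex set $C\backslash\cQ$. It has one edge $(i,\xi)$ from $C\xi$ to $Cf_{i*}\xi$ for each $\xi\in\cQ_{U_i}$. Assume that this graph is a forest, loops and double edges being counted as cycles. Each of the following operations can be performed so that it remains a forest.

\smallskip
(1) \emph{Add a given point $x\notin U_i$ to the domain of $f_i$.} Its image $y$ must lie in a prescribed open arc of $\eta_i$, which is infinite by density. Let $\cB$ consist of the ends of the existing edges and the orbits meeting $\cQ_{U_i\cup\{x\}}$. Choose $y$ by Lemma \ref{fresh} applied to $V_i$. The new edges end at the orbits of the elements of $\cQ_{V_i\cup\{y\}}\setminus\cQ_{V_i}$, so each of them ends at a leaf. In the same way one can add a given point to the range of $f_i$.

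\smallskip
(2) \emph{Given $\eta$ such that $C\eta$ is not connected to $C\xi_0$, add a partial generator with this $\eta$.} Put $V=\supp\eta$. Let $\cB$ consist of the ends of the existing edges and the orbits meeting $\cQ_V$. Applying Lemma \ref{fresh} repeatedly, we find $U$ with $|U|=|V|$ such that the elements of $\cQ_U\setminus\{\xi_0\}$ lie in distinct orbits outside $\cB$. Take any isomorphism $f:(U,\xi_0)\to(V,\eta)$. One new edge joins $C\xi_0$ to $C\eta$, and each of the others starts at a leaf.

\smallskip
Start from the empty family and carry out these operations so that every point eventually enters the domain and the range of every $f_i$, and every vertex is eventually connected to $C\xi_0$. There are only countably many such requirements. In the limit we get isomorphisms $\gamma_i:(X,\xi_0)\to(X,\eta_i)$, and these belong to $A_S(I)$. The graph with an edge $(i,\xi)$ from $C\xi$ to $C\gamma_i\xi$, for all $i$ and all $\xi\in\cQ$, is a tree. In particular the group $\Gamma$ generated by $C$ and the $\gamma_i$ is transitive on $\cQ$.

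Suppose that a reduced word $c_k\gamma_{i_k}^{e_k}\cdots c_1\gamma_{i_1}^{e_1}c_0$ in the free product of $C$ with the free group on the $\gamma_i$ fixes $\xi_0$. Here $e_m=\pm1$, and we take $k\ge1$ minimal. The orbits of the elements $\xi_m=\gamma_{i_m}^{e_m}c_{m-1}\xi_{m-1}$ trace a closed walk in the tree, which must backtrack. So for some $1\le m<k$ one has
\[
i_{m+1}=i_m,\qquad e_{m+1}=-e_m,\qquad c_m\xi_m=\xi_m .
\]
The word is reduced, so $c_m\ne1$ and therefore $\xi_m=\xi_0$. This contradicts the minimality of $k$. Hence $\Gamma$ is the free product, and the stabilizer of $\xi_0$ is $C$.

It remains to count. Fix the first operation, which is of type (2) and creates $f_1$. Afterwards $f_1$ is extended infinitely often, each time with at least two choices. This produces $2^{\aleph_0}$ different maps $\gamma_1$. If two of them, $\gamma_1$ and $\gamma_1'$, lie in the same group $\Gamma$, then $\gamma_1^{-1}\gamma_1'$ fixes $\xi_0$ and a point of $X$, so it is the identity. The groups obtained are thus distinct. There are no more than $2^{\aleph_0}$ structures, since $\Delta S$ and the sets $F_I(n)$ are countable. \qed

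\subsection{Proof of Theorem \ref{flex}(iii)}

Let $L=\langle a,s\mid sas^{-1}=a^{-1}\rangle$, with its elements $s^ia^k$ ordered lexicographically in $(i,k)$. This order is left invariant, and $z=s^4$ is central. The circle $X=L/z^\Z$ consists of four copies $B_0,\dots,B_3$ of $\Z$, separated by four gaps. The element $a$ translates $B_i$ by $(-1)^i$. The group $\Aut(I)=\Z^3$ translates $B_1,B_2,B_3$ independently and fixes $B_0$ pointwise. Suppose that $\Gamma\subset A_S(I)$ is regular and contains $a$.

We first show that $\Gamma$ contains the even finitary permutations of $X$. Every finitary permutation is piecewise increasing, so by \eqref{complement} it agrees on $B_0$ with an element of $\Gamma$. Hence $\Gamma$ is $k$-transitive for all $k$. Let $\sigma_1,\sigma_2$ be noncommuting finitary permutations of $B_0$, and choose $h_i\in\Aut(I)$ with $\sigma_ih_i\in\Gamma$. The commutator of these two elements is the nontrivial finitary permutation $[\sigma_1,\sigma_2]$. By multiple transitivity $\Gamma$ contains all its finitary conjugates, and hence the alternating group.

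The group $A_S(I)$ permutes the four gaps, and all permutations occur. The kernel $A^0$ of this action contains $\Aut(I)$, so $\Gamma$ also induces all permutations. An element of $A^0$ is a translation on each side of each gap, close enough to the gap. As for Houghton's groups, the amounts of translation define a homomorphism $\lambda:A^0\to\Z^4\oplus\Z^4$. Its kernel is the finitary symmetric group. Counting the points away from the gaps shows that its image is
\[
M_0=\Big\{(l,r)\ \Big|\ \sum l_i=\sum r_i\Big\},
\]
which has rank $7$.

Put $M=\lambda(\Gamma\cap A^0)$. By \eqref{complement}, $M+\lambda(\Aut(I))=M_0$, and we claim that the sum is direct. Indeed, let $\sigma h\in\Gamma$, with $\sigma$ finitary and $h\in\Aut(I)$. Then $(\sigma h)^2$ is the product of an even finitary permutation and $h^2$. So $h^2\in\Gamma$ and $h=1$.

Thus $M$ has rank $4$, and conjugation by $\Gamma$ shows that it is invariant under permutation of the gaps. The representation $M_0\otimes\Q$ of the symmetric group on four letters is the sum of two irreducible representations of dimension $3$ and of the line spanned by $e=(1,\dots,1)$. Hence $M\otimes\Q$ contains $e$, and also $e-\lambda(a)$. But $e-\lambda(a)$ is the image of the element of $\Aut(I)$ which translates $B_1$ and $B_3$ by $2$ and fixes $B_2$. This contradicts the directness of the sum. \qed

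\subsection{Relation with the category of finite sets}

The flexibility found above disappears when one forgets the orders on the fibers, that is, when $\Delta S$ is replaced by its quotient $\fin$.

\begin{prop}\label{finite}
The extensions of $F_I$ to $\fin$ correspond bijectively to the commutative group laws in Theorem \ref{planar}{\rm(a)}. They are the functors of Example \ref{standard}.
\end{prop}

\begin{proof}
An extension gives, through $\Lambda\to\fin$, a cyclic structure \eqref{tau}. The map $[n]\to[1]$ sending $i$ to $0$ and all other points to $1$ comes from $\Lambda$, and it acts by $g\mapsto(g_i,g_i^{-1}z)$. So the permutations of $[n]$ act by permuting the coordinates $g_i$. For $1\le x\le y\le z$, exchange the first two coordinates of $(x,x^{-1}y,y^{-1}z)$. The product must remain equal to $z$, so $xy=yx$. Since $[1,z]$ generates $L$, this group is commutative. As $\fin$ is generated by $\Delta$ and the permutations, the extension is that of Example \ref{standard}. Conversely, that example provides an extension for each commutative law.
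\end{proof}

\end{document}
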